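# Multistability under Positive Feedback: I/O Monotonicity is Necessary and Sufficient

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

We determine which systems can be analyzed by the steady-state test of Angeli and Sontag [3]. The test opens a positive feedback loop and plots the steady-state output against the constant input. It predicts that almost every closed-loop solution converges to an equilibrium at which this plot crosses the diagonal with slope less than one. In [3] (see also [2]) the prediction is deduced from Hirsch's theorem [8], assuming strong monotonicity with respect to a cone in the state space, and an example shows that some hypothesis is needed.

This leaves two questions. The test uses only input/output data, so is an order on the states needed at all? And how far can monotonicity be relaxed?

We answer both for single-input single-output systems with fading memory. Theorem 1 is a dichotomy for such a system with an increasing characteristic.

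- If larger inputs produce larger outputs in all experiments started from rest, then the test is valid in feedback with every strictly monotone partner. No state cone is required.
- If this fails in even one experiment, then some feedforward cooperative partner gives a loop with the usual bistable plot and an attractor carrying *any prescribed diffeomorphism* as its return map.

Earlier extensions treat several inputs and outputs [6], replace the cone by a cone field [7], or replace monotonicity of the whole loop by a counter-clockwise property [1]. For minimal linear systems, a nonnegative impulse response already yields an invariant cone [11]. Our second alternative is a converse theorem of the kind known for passivity and small gain [9] and for negative imaginary systems [10]. We know of no earlier converse for monotone systems. Smale's construction [12] places arbitrary dynamics inside a cooperative system, but on a repelling set.

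We consider systems

$$\dot x=f(x,u),\qquad y=h(x).\tag{1}$$

The state space $X\subset\mathbb R^n$ is compact and convex with nonempty interior. Inputs are piecewise continuous with values in a compact interval $\mathcal U$, and they leave $X$ forward invariant. The maps $f,h$ are $\mathcal C^1$ near $X\times\mathcal U$ and $X$. Along a trajectory, $\Phi(t,s)$ denotes the transition matrix of $D_xf(x(t),u(t))$.

**Definition 1.1** The system has *fading memory* if there are $C,\gamma>0$ such that, along every trajectory,

$$\|\Phi(t,s)\|\le Ce^{-\gamma(t-s)},\qquad s\le t.\tag{2}$$

□

All open-loop systems below have fading memory. Each constant input then gives a globally attracting steady state $k_x(u)$ with Hurwitz Jacobian. The *characteristic* is $k=h\circ k_x$. A fixed point of $k$ is *non-degenerate* if $k'\ne1$ there.

**Definition 1.2** The system is *I/O monotone* if, for every steady state $\xi=k_x(\bar u)$,

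$$u\le v\quad\Rightarrow\quad y(t,\xi,u)\le y(t,\xi,v)\qquad\forall\,t\ge0.$$

□

## 2 Kernel Conditions for I/O Monotonicity

Along a trajectory put $b(t)=D_uf(x(t),u(t))$ and $c(t)=Dh(x(t))$. The *kernel* is $K(t,s)=c(t)\Phi(t,s)b(s)$ for $s\le t$, and zero for $s>t$. Let the subscript $\tau$ refer to the trajectory with initial state $\xi+\tau(\eta-\xi)$ and input $u+\tau(v-u)$. Differentiating in $\tau$ gives

$$y(t,\eta,v)-y(t,\xi,u)=\int_0^1\Big[c_\tau(t)\Phi_\tau(t,0)(\eta-\xi)+\int_0^tK_\tau(t,s)(v-u)(s)\,ds\Big]d\tau,\tag{3}$$

and likewise for states.

In particular, trajectories with the same input approach each other exponentially. If they start within distance $r$, their functions $c(t)\Phi(t,s)$ and their kernels differ by at most

$$\omega(r)e^{-\gamma(t-s)/2},\qquad 0\le s\le t,\tag{4}$$

where $\omega(r)\to0$ as $r\to0$. This follows from uniform continuity for bounded $t-s$, and from (2) for large $t-s$.

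Every input $u$ on $\mathbb R$ has exactly one trajectory $x[u]:\mathbb R\to X$. Write $Fu$ for its output and $K_u$ for its kernel. We regard kernels as operators, $(K\psi)(t)=\int K(t,s)\psi(s)\,ds$. Then

$$Fv-Fu=K_{u,v}(v-u),\qquad K_{u,v}:=\int_0^1K_{u+\tau(v-u)}\,d\tau.\tag{5}$$

If $u_j\to u$ pointwise, dominated convergence shows that $K_{u_j}\to K_u$ pointwise, and that $K_{u_j}(t,\cdot)\to K_u(t,\cdot)$ in $L^1$, locally uniformly in $t$. Applying (5) to constant inputs gives $k'(u)=K_u1$. Applying it to translates gives

$$(Fu)'=K_uu'\tag{6}$$

whenever $u$ has a bounded continuous derivative.

Fix $u_0\in\operatorname{int}\mathcal U$. A *burst* is a smooth input with values in $\operatorname{int}\mathcal U$ which equals $u_0$ outside a bounded interval.

**Lemma 2.1** The following are equivalent: (a) the system is I/O monotone; (b) $K_u\ge0$ for every burst; (c) $K_u\ge0$ for every input on $\mathbb R$.

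*Proof.* If $K_u(t,s)<0$ for a burst, a small nonnegative bump added near $s$ lowers the output at $t$. So (a) implies (b). Every input is a pointwise limit of bursts, so (b) implies (c). Finally, (c) implies (a) by (5), after extending both inputs by $\bar u$ to negative times. ∎

**Definition 2.2** An I/O monotone system is *I/O transparent* if $K_u(t,s)>0$ implies $K_u(t',s)>0$ for all $t'>t$. It is *strictly I/O monotone* if $K_u(t,s)>0$ whenever $s<t$. □

**Proposition 2.3** The cascade of an I/O monotone system $\Sigma$ followed by a strictly I/O monotone system $\Pi$ has fading memory, and is I/O monotone and I/O transparent.

*Proof.* The variational equation is block triangular, with exponentially stable diagonal blocks and bounded coupling. The kernel is $\int_s^tK^\Pi(t,r)K^\Sigma(r,s)\,dr\ge0$. It is positive exactly when $K^\Sigma(\cdot,s)$ is not identically zero on $(s,t)$. ∎

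**Definition 2.4** A *chain*, with input $y$ in a compact interval $\mathcal Y$ and output $u$, is a system on $\mathcal Y^N$ of the form

$$\dot\zeta_1=\lambda(y-\zeta_1),\qquad\dot\zeta_i=\lambda(\zeta_{i-1}-\zeta_i)\quad(2\le i\le N),\qquad u=\mu(\zeta),\tag{7}$$

where $\lambda>0$ and $\mu$ is $\mathcal C^1$ with $\nabla\mu\gg0$, meaning that all its partial derivatives are positive. □

This is the filter-and-readout structure of Boyd and Chua [4], with an increasing readout. Its incidence graph, in the sense of [3], has only positive edges and no directed cycles. Its kernel is $\sum_i\partial_i\mu(\zeta(t))E_i(t-s)$, where

$$E_i(r)=\lambda e^{-\lambda r}\frac{(\lambda r)^{i-1}}{(i-1)!}.$$

Thus chains are strictly I/O monotone.

## 3 Linearized Feedback Loops

In this section (1) is I/O monotone and I/O transparent, $h(X)\subset\mathcal U$, and all fixed points of $k$ are non-degenerate. Let $\varphi_t$ be the semiflow of the closed loop $u=y$. Its equilibria are the points $k_x(u)$ with $k(u)=u$. The first lemma is essentially Remark 4.2 of [3].

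**Lemma 3.1** An equilibrium is exponentially stable if $k'(u)<1$, and unstable if $k'(u)>1$.

*Proof.* Let $\hat K$ be the transfer function of the open-loop linearization. The closed-loop eigenvalues in $\operatorname{Re}s\ge0$ are the roots of $\hat K(s)=1$. In that half-plane $|\hat K(s)|\le\hat K(0)=k'(u)$, so there are none if $k'(u)<1$. If $k'(u)>1$ there is a positive root, since $\hat K(+\infty)=0$. ∎

Call the equilibria with $k'<1$ *sinks*. The set $\mathcal N$ of states not converging to a sink is compact and forward invariant. Let $\Lambda$ be the set of outputs of closed-loop trajectories $\mathbb R\to\mathcal N$. It is translation invariant, and compact under locally uniform convergence. Each $u\in\Lambda$ satisfies

$$u=Fu,\qquad u'=K_uu',\qquad |u'|\le C_1,$$

with a common constant $C_1$.

**Lemma 3.2** If $a\ge0$ is bounded and measurable and $(K_{u,v}a)(0)=0$, then $K_{u,v}a=0$ on $(-\infty,0]$.

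*Proof.* By transparency, $K_{u,v}(t,s)>0$ with $t\le0$ implies $K_{u,v}(0,s)>0$. ∎

If $u\in\Lambda$ and $(K_u1)(0)=0$, Lemma 3.2 and (6) give $u'=0$ on $(-\infty,0]$. The trajectory is then an equilibrium with $k'=0$, which cannot lie in $\mathcal N$. By compactness there is therefore $\kappa>0$ with

$$K_u1\ge\kappa\qquad\forall\,u\in\Lambda.\tag{8}$$

The next lemma says that every trajectory in $\Lambda$ amplifies positive perturbations.

**Lemma 3.3** Let $u\in\Lambda$. There is no measurable $W:(-\infty,0]\to[1,\infty]$ with $W(0)<\infty$ and $W\ge K_uW$ everywhere.

*Proof.* Suppose there is, and let $\alpha=\sup_{t\le0}|u'(t)|/W(t)$.

Assume first that $\alpha=0$. Since $(K_uW)(0)<\infty$, we have $W(s)<\infty$, hence $u'(s)=0$, for almost every $s$ with $K_u(0,s)>0$. Lemma 3.2 applied to $|u'|$ gives $u'=K_uu'=0$ on $(-\infty,0]$. The trajectory is thus an equilibrium in $\mathcal N$, so $k'>1$ there. But $\inf W\ge k'\inf W$ and $1\le\inf W<\infty$, a contradiction.

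Now let $\alpha>0$. Choose $\epsilon\in\{1,-1\}$ and $t_j\le0$ with $\epsilon u'(t_j)/W(t_j)\to\alpha$. The values $W(t_j)$ are eventually bounded. So $R=\alpha W-\epsilon u'$ satisfies

$$R\ge0,\qquad R\ge K_uR,\qquad R(t_j)\to0.$$

The bounded function $R_0=\min(R,\alpha+C_1)$ satisfies $\epsilon u'\ge\alpha-R_0$. Along a subsequence, $u(t_j+\cdot)\to v\in\Lambda$ together with derivatives, and $R_0(t_j+\cdot)\to a\ge0$ weak-star in $L^\infty(-\infty,0)$. Then

$$(K_va)(0)=\lim_j(K_uR_0)(t_j)=0,$$

so $K_va=0$ on $(-\infty,0]$ by Lemma 3.2. For every $t\le0$, (8) now gives

$$\epsilon v'(t)=\lim_j\epsilon(K_uu')(t_j+t)\ge\alpha\kappa-(K_va)(t)=\alpha\kappa.$$

This is impossible because $v$ is bounded. ∎

## 4 Main Result

Let $\Sigma$ be a system (1), and let $\mathcal Y\supset h(X)$ be a compact interval. A *partner* is a system $\Pi$ with inputs in $\mathcal Y$ and outputs in $\mathcal U$. In the *loop* of $\Sigma$ and $\Pi$, the output of each is the input of the other. The *loop characteristic* is $k_\Pi\circ k$.

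**Theorem 1** *Let $\Sigma$ have fading memory and a nondecreasing, nonconstant characteristic.*

*(I) Suppose $\Sigma$ is I/O monotone. Let $\Pi$ be any strictly I/O monotone partner for which the loop characteristic has non-degenerate fixed points. Then almost every solution of the loop converges to an equilibrium at which the loop characteristic has slope less than one.*

*(II) Suppose $\Sigma$ is not I/O monotone. Let $g$ be any smooth diffeomorphism of a compact manifold $Q$ without boundary. Then there is a chain $\Pi$ such that:*

1. *the loop characteristic has exactly three fixed points, with slopes $<1$, $>1$, $<1$ in this order;*
2. *the loop has an asymptotically stable, compact, invariant $\mathcal C^1$ manifold on which the flow is $\mathcal C^1$ conjugate to the suspension of $g$ with constant return time.*

*Consequently, the steady-state test is valid for all non-degenerate loops of $\Sigma$ with chains if and only if $\Sigma$ is I/O monotone.*

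Taking $Q$ to be a point gives a stable limit cycle. A hyperbolic toral automorphism gives a chaotic attractor. In every case the basin is relatively open, so it has positive measure.

Part (II) is proved in Section 6. Part (I) follows from Proposition 2.3 and the next theorem.

**Theorem 2** *Let (1) have fading memory and be I/O monotone and I/O transparent. Assume that $h(X)\subset\mathcal U$ and that $k$ has non-degenerate fixed points. Under the feedback $u=y$, every solution starting outside a compact set of Lebesgue measure zero converges to an equilibrium with $k'<1$.*

*Proof.* We show that $\mathcal N$ is null. As in [8, 5], we count exceptional points on parallel lines. Since there is no cone, the directions have to be constructed.

Fix $u_*\in\Lambda$. Along its trajectory put

$$x_*=x[u_*](0),\qquad p=\int_{-\infty}^0\Phi(0,s)b(s)\,ds.$$

By (8), $p\ne0$. Consider points $\xi$ and $\eta=\xi+\sigma p$ of $\mathcal N$, with $\sigma>0$, both within distance $r$ of $x_*$. For small $r$ we have $\sigma\le1$. Define

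$$w(t)=h(\varphi_t\eta)-h(\varphi_t\xi),\qquad m(t)=\max\Big\{\min\{\sigma(1+t),1\},\ \max_{[0,t]}|w|\Big\}.$$

We claim that there are $\varepsilon,r>0$ such that every such pair satisfies

$$w(t)>\varepsilon\,m(t)\qquad\forall\,t\ge0.\tag{9}$$

*Step 1: an approximate equation.* Let $u,v$ equal $u_*$ for $t<0$, and $h(\varphi_t\xi)$, $h(\varphi_t\eta)$ respectively for $t\ge0$. Extend $w$ by the constant $\sigma$ to $t<0$. Each trajectory $x[u+\tau(v-u)]$ passes through $x_*$ at time zero, and along it

$$\int_{-\infty}^0K(t,s)\,\sigma\,ds=c(t)\Phi(t,0)(\eta-\xi).$$

Compare these trajectories with those in (3), using (4). After multiplying $\omega$ by a constant, we obtain

$$|w(t)-(K_{u,v}w)(t)|\le\omega(r)\,m(t),\qquad t\ge0.\tag{10}$$

As $r\to0$, $w/\sigma$ converges uniformly on bounded intervals to the function $V$ with $V=1$ for $t<0$ and $V=K_{u_*}V$ for $t\ge0$. By (8), $V(0)>0$ and $V$ has no first zero. Hence $V>0$.

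*Step 2: proof of the claim.* Suppose the claim is false. Choose $\varepsilon_j\to0$, radii $r_j\to0$ with $\omega(r_j)\le\varepsilon_j^2$, and pairs for which (9) first fails at time $t_j$. Since $V>0$, we have $t_j\to\infty$. For $t\le0$ set

$$a_j(t)=\frac{w_j(t_j+t)}{m_j(t_j)},\qquad K_j(t,s)=K_{u_j,v_j}(t_j+t,t_j+s).$$

Then

$$0<a_j\le1,\qquad a_j(0)=\varepsilon_j,\qquad |a_j-K_ja_j|\le\varepsilon_j^2\ \text{ on }[-t_j,0].\tag{11}$$

Along a subsequence, $u_j(t_j+\cdot)\to\bar u\in\Lambda$, $v_j(t_j+\cdot)\to\bar v\in\Lambda$, and $a_j\to a$ weak-star. By (11), $a_j\to K_{\bar u,\bar v}a$ locally uniformly. The limit vanishes at zero, so by Lemma 3.2 it vanishes on $(-\infty,0]$.

This has two consequences. First, the $m_j$ are uniformly bounded, so $\bar u=\bar v$ on $(-\infty,0]$. Second, for each fixed $t\le0$,

$$m_j(t_j+t)/m_j(t_j)\to1.$$

Indeed, $\max_{[t_j+t,t_j]}w_j=o(m_j(t_j))$ and $(1+t_j+t)/(1+t_j)\to1$.

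Since (9) holds before $t_j$, the function $W=\liminf_j a_j/\varepsilon_j$ satisfies $W\ge1$ and $W(0)=1$. Dividing (11) by $\varepsilon_j$ and applying Fatou's lemma gives $W\ge K_{\bar u}W$. This contradicts Lemma 3.3 and proves (9).

*Step 3: counting.* Let $\Theta(\xi)=\limsup_{t\to\infty}h(\varphi_t\xi)\in\mathcal U$. Eventually $m(t)\ge1$, so (9) gives $\Theta(\eta)\ge\Theta(\xi)+\varepsilon$. Each line parallel to $p$ therefore contains only finitely many points of $\mathcal N$ within distance $r$ of $x_*$. By Fubini's theorem, this part of $\mathcal N$ is null.

Finitely many such open balls, with union $O$, cover the compact set $\{x[u](0):u\in\Lambda\}$. This set contains the $\omega$-limit set of every point of $\mathcal N$. Hence

$$\mathcal N\subset\bigcup_{j\in\mathbb N}\varphi_j^{-1}(\mathcal N\cap O).$$

Each $\varphi_j$ is a $\mathcal C^1$ diffeomorphism onto its image, so $\mathcal N$ is null. ∎

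**Remark 4.1** Fading memory is what makes the I/O operator $F$ well defined. It is stronger than the existence of a characteristic, so Theorem 2 and Theorem 7 of [3] do not contain one another. In (II), the chain depends on $\Sigma$ and $g$, and we give no bound on its length. □

## 5 Applications

**Maximality.** Consider a class of fading-memory systems with nondecreasing, nonconstant characteristics. Suppose it contains the chains, is closed under cascades, and satisfies the conclusion of Theorem 2 whenever the fixed points are non-degenerate. By Theorem 1, all its members are I/O monotone. An extension of the test to near-monotone systems [13] must therefore restrict their partners.

**Linear systems.** A stable linear system has fading memory on a large invariant ellipsoid, and its kernel is its impulse response. For example, take the incoherent feedforward motif

$$\dot x_1=u-x_1,\qquad\dot x_2=a(u-x_2),\qquad y=x_1-\varepsilon x_2,\qquad a>0,\ 0<\varepsilon<1.$$

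Its impulse response is $e^{-t}-\varepsilon ae^{-at}$. It falls under (I) if $1\le a\le1/\varepsilon$, and under (II) otherwise. The incidence graph is the same in both cases. An arbitrarily weak inhibitory branch permits chaos if it is the slower one.

Next take $\ddot y+2a\dot y+y=u$ with $1/\sqrt2\le a<1$. Its transfer function satisfies $|\hat K(s)|\le\hat K(0)$ for $\operatorname{Re}s\ge0$. By the proof of Lemma 3.1, the slope rule gives the correct *local* stability of each non-degenerate equilibrium, in the loop with any chain. The impulse response changes sign, however, so (II) applies.

**A system with no invariant cone.** With $u\in[0,1]$ and $z\in\mathbb C$, let

$$\dot x_0=u-x_0,\qquad\dot x_1=3(u-x_1),\qquad\dot z=\big(-2+2(u-x_1)+i\big)z+1,\qquad y=x_0+\varepsilon\operatorname{Re}z.$$

The set $X=\{0\le x_0,x_1\le1,\ |z|\le1+x_1\}$ is invariant. Indeed, on $|z|=1+x_1$ the derivative of $|z|-x_1$ is at most $(2(u-x_1)-2)(1+x_1)+1-3(u-x_1)$, which is affine in $u$ and negative at $u=0,1$.

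Since $u-x_1=\dot x_1/3$ has bounded integrals, the transition matrix of the $(x_1,z)$ block is $O(e^{-2(t-s)})$. So the kernel is $e^{-(t-s)}+\varepsilon\,O(e^{-2(t-s)})$, which is positive for small $\varepsilon$, and (I) applies.

Where $u-x_1>1/2$, the dominant eigenvalues of the Jacobian are not real. Each Jacobian of a system monotone for a proper cone generates a semigroup preserving that cone, and so has a real dominant eigenvalue [3, Theorem 6]. This system is therefore not monotone with respect to any proper cone in $\mathbb R^4$.

## 6 What Happens Without I/O Monotonicity?

We prove Theorem 1(II). The attractor will consist of widely separated bursts, each encoding a point $q\in Q$. The chain stores one output burst and emits the input burst encoding $g(q)$.

The linearization of this rule can be made positive by adding a large positive term of rank one. That term creates an extra feedback mode. Because the kernel of $\Sigma$ takes both signs, we can make the loop gain of this mode zero.

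Choose $u_0\in\operatorname{int}\mathcal U$ with $k'(u_0)>0$, and put $y_0=k(u_0)$. Embed $Q$ smoothly in $[-1,1]^d$, with the maximum norm.

### 6.1 A family of bursts

We build a burst $B$ from left to right, starting with $B=u_0$ on $(-\infty,1]$. Write $Y=FB$. By causality, later pieces do not affect earlier properties.

1. Use two long plateaus, slightly above and slightly below $u_0$. Then, for some $\delta>0$, $Y$ takes values above $y_0+2\delta$ and below $y_0-2\delta$. Pick times with $Y'(t_\uparrow)>0>Y'(t_\downarrow)$.

2. More than one time unit later, rest at $u_0$. In this rest interval choose $2d$ smooth bumps $0\le\beta_i^\pm\le1$ supported in disjoint intervals. Each equals one on a long interval ending at a time $t_i^\pm$. By (2), these intervals can be taken so long that the two matrices
$$\big[\,K_B(\beta_i^+-\beta_i^-)(t_l^\pm)\,\big]_{l,i}$$
are within $k'(u_0)/4$ of $\pm k'(u_0)\,\mathrm{Id}$ in operator norm.

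3. After another long rest, insert a translate of a burst whose kernel is negative somewhere (Lemma 2.1). Then rest forever. By (4), $K_B$ is also negative there. Choose a nonnegative bump whose response is negative at some time $t_-$, and add a large multiple of a long bump placed after $t_-$. This gives a smooth, compactly supported $\beta\ge0$ and a time $t_+$ with
$$(K_B\beta)(t_-)<0<(K_B\beta)(t_+).$$

Choose $J=[0,L]$ so that $[1,L-1]$ contains all these times and supports, including that of $B-u_0$. Let $J_0\subset J$ be an initial interval containing the times in items 1 and 2 and ending before the support of $\beta$. For $q\in[-1,1]^d$ put

$$B_q=B+\varepsilon\sum_iq_i(\beta_i^+-\beta_i^-),\qquad Y_q=FB_q.$$

**Lemma 6.1** There are $\varepsilon,c_0>0$ and $\sigma_0\in(0,1)$ such that every $B_q$ is a burst and, for all $q,q'$,

$$\max_{t\in J_0}\,[Y_q(t+\sigma)-Y_{q'}(t)]\ge c_0(|\sigma|+|q-q'|)\qquad\text{if }|\sigma|\le\sigma_0,\tag{12}$$

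$$\sup_{t\in\mathbb R}\,[Y_q(t+\sigma)-Y_{q'}(t)]>c_0\qquad\text{if }|\sigma|\ge\sigma_0,\tag{13}$$

$$\pm(K_{B_q}\beta)(t_\pm)\ge c_0.\tag{14}$$

*Proof.* Near $t_\uparrow$ and $t_\downarrow$ we have $Y_q=Y$. So there are $\sigma_0,c_1>0$, independent of $\varepsilon$, for which the left side of (12) is at least $c_1|\sigma|$. For small $\varepsilon$, evaluation at a suitable $t_l^\pm$ shows that it is also at least $\frac12\varepsilon k'(u_0)|q-q'|-C|\sigma|$. A convex combination of these two bounds gives (12).

The function $Y-y_0$ is integrable and not zero. For $\sigma\ne0$, the difference $Y(\cdot+\sigma)-Y$ is therefore not zero and has integral zero. Its supremum is positive, is continuous in $\sigma$, and has lower limit at least $2\delta$ as $|\sigma|\to\infty$. Since $Y_q-Y=O(\varepsilon)$ uniformly, (13) follows. Continuity gives (14). ∎

### 6.2 A positive linear law

For $a=(a_0,a_1)\in\mathbb R\times T_qQ$, put $|a|=|a_0|+|a_1|$ and $g_*a=(a_0,Dg(q)a_1)$. The corresponding input and output variations are

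$$I_qa=a_0B_q'+(\partial_qB_q)a_1,\qquad O_qa=K_{B_q}I_qa=a_0Y_q'+(\partial_qY_q)a_1.$$

By (12),

$$\max_{J_0}O_qa\ge c_0|a|.\tag{15}$$

**Lemma 6.2** There is a kernel $\ell_q(t,s)\ge0$, continuous on $Q\times\mathbb R^2$ and zero unless $t,s\in J$, with these properties:

(a) $\ell_qO_qa=I_{gq}\,g_*a$ for all $a$;

(b) for every bounded $\psi$, we have $\ell_{gq}K_{B_{gq}}\ell_q\psi=I_{g^2q}\,a$ for some $a$ with $|a|\le C\|\psi\|_\infty$.

*Proof.* Let $\chi_0\ge0$ be continuous, supported in $J$, and equal to one on $[1,L-1]$. Put $\chi=\chi_0+R\beta$. We claim that, for large $R$, every function

$$e=O_qa+\alpha K_{B_q}\chi,\qquad(a,\alpha)\ne0,\tag{16}$$

is positive somewhere in $J$.

For $\alpha=0$ this is (15). Otherwise scale so that $|\alpha|=1$. By causality, $K_{B_q}\chi=K_{B_q}\chi_0$ on $J_0$, so it is bounded there by a constant $C_2$ independent of $R$. If $c_0|a|>C_2$, then $e$ is positive somewhere in $J_0$. If $c_0|a|\le C_2$, then $e-\alpha RK_{B_q}\beta$ is bounded independently of $R$. By (14), $e$ is then positive at $t_+$ or at $t_-$. This proves the claim.

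Use the inner product $\langle\phi,\psi\rangle=\int_J\phi(s)\psi(s)\,s(L-s)\,ds$. By the claim, $\langle\exp e,1\rangle$ is a strictly convex, coercive function of $(a,\alpha)$. Its unique minimizer $e_q$ depends continuously on $q$. The positive function $\nu_q=\exp e_q$ is orthogonal to all the functions (16), by the first-order condition.

Let $P_q$ be the least-squares left inverse of $O_q$. Define

$$\ell_q\psi=I_{gq}\,g_*P_q\psi+\Gamma\,\langle\nu_q,\psi\rangle\,\chi.$$

Both terms have kernels of the form $s(L-s)$ times a continuous function. The first vanishes unless $t\in[1,L-1]$, where $\chi\ge1$. Hence $\ell_q\ge0$ for a large constant $\Gamma$.

Orthogonality gives (a). For (b), $K_{B_{gq}}\ell_q\psi$ is a combination of the form (16) at $gq$. It is therefore orthogonal to $\nu_{gq}$, and only the first term of $\ell_{gq}$ acts on it. ∎

All the data chosen so far are now fixed. Only the return time $T$ and the chain length $N$ remain.

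### 6.3 Trains of bursts

Let $Z$ be the suspension of $g$, that is, $\mathbb R\times Q$ with $(s+T,q)\sim(s,gq)$, and with flow $(s,q)\cdot t=(s+t,q)$. Tangent vectors are measured by $|a|$, using the representative with $0\le s<T$. For $T>4L$ define a smooth function on $Z$ by

$$U(s,q)=B_q(s),\qquad0\le s\le T.$$

Put $u_z(t)=U(z\cdot t)$, $y_z=Fu_z$ and $x(z)=x[u_z](0)$.

Let $G\ge1$ bound $\|Dg^{\pm1}\|$. For $z=(0,q)$, the $j$th preceding burst has $q$-derivative $O(G^j)$. By (2), these bursts contribute at most

$$C\sum_{j\ge1}G^je^{-\gamma((j-3/4)T-L)}$$

to the $q$-derivative of the state at times $|t|\le3T/4$. For large $T$ the series converges, so $x(z)$ is $\mathcal C^1$. Its sum tends to zero as $T\to\infty$. Together with (4), this shows that

$$y_{(0,q)}(t)-Y_q(t)\to0\quad\text{with its first derivatives in }(t,q),\tag{17}$$

uniformly for $q\in Q$ and $|t|\le3T/4$. Likewise, $K_{u_{(0,q)}}\to K_{B_q}$ uniformly on $J\times J$.

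Now take the filter in (7) with $\lambda=N/(3T)$. Its response to $y_z$ is

$$\zeta_i(z)=\int_0^\infty E_i(r)\,y_z(-r)\,dr.$$

From here on, constants are independent of $T$ and $N$ unless indicated. We write $o(1)$ for quantities that are uniformly as small as desired when $T$ is large and $N$ is then chosen large.

**Lemma 6.3** For large $T$, and then large $N$:

(a) $\max_iD\zeta_i(z)a\ge c_2|a|$ for all $a\in T_zZ$, with $c_2>0$;

(b) if $z\ne z'$, then $\zeta_i(z)>\zeta_i(z')$ for some $i$;

(c) $\max_i\zeta_i(z)>y_0+\delta$ and $\min_i\zeta_i(z)<y_0-\delta$.

In particular, $\zeta$ is a $\mathcal C^1$ embedding, and no two distinct points of $\zeta(Z)$ are ordered.

*Proof.* We first prove these statements with the coordinates $\zeta_i(z)$ replaced by the values $y_z(t)$, $-3T\le t\le0$. Every orbit crosses the section $\{0\}\times Q$ at a time in $[-2T,-T]$. Over that time, tangent norms change by at most a factor $G^2$. So (a) follows from (15) and (17), and (c) from the first piece of $B$.

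For (b), choose $t_0\in[-2T,-T]$ with $z'\cdot t_0=(0,q')$, and write $z\cdot t_0=(\sigma,q)$ with $|\sigma|\le T/2$. Then

$$(y_z-y_{z'})(t_0+t)=y_{(0,q)}(t+\sigma)-y_{(0,q')}(t).$$

If $|\sigma|\le\sigma_0$, use (12). The error from (17) is $o(1)(|\sigma|+|q-q'|)$. Otherwise, take $t$ for which the difference in (13) exceeds $c_0$. One of its two terms differs from $y_0$ by more than $c_0/2$. Hence one of $t,t+\sigma$ lies in a fixed bounded interval, both lie in $[-3T/4,3T/4]$, and (17) applies.

Now fix $T$. The statements just proved and compactness give a constant $c_T>0$ with

$$\max_{[-3T,0]}(y_z-y_{z'})\ge c_T\operatorname{dist}(z,z').$$

The function $z\mapsto y_z(-r)$ depends continuously on $r$ in $\mathcal C^1(Z)$, with norm $O(G^{r/T})$. The density $E_i$ has mean $i/\lambda$, variance at most $9T^2/N$, and exponential moments that stay bounded as $N\to\infty$. Therefore $\zeta_i(z)-y_z(-i/\lambda)\to0$ in $\mathcal C^1(Z)$, uniformly in $i\le N$. The points $i/\lambda$ become dense in $[0,3T]$, so all three statements pass to $\zeta$. ∎

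### 6.4 Construction of the readout

We first prescribe the gradient of $\mu$ on $\zeta(Z)$. For $z=(s,q)$ with $0\le s\le T$, set

$$H_z(r)=\ell_{g^{-1}q}(s,\,s+T-r),\qquad p_i^0(z)=\lambda^{-1}H_z(i/\lambda).$$

The function $H$ is continuous and nonnegative on $Z\times\mathbb R$. It vanishes unless $|r-T|\le L$, and $\int H_z\le C$.

The sum $\sum_ip_i^0E_i(r)$ is the expectation of $H_z((1+\mathsf P)/\lambda)$, where $\mathsf P$ is Poisson with mean $\lambda r$. As in Szász's theorem [14], it tends to $H_z(r)$ uniformly on bounded sets. Its integral is a Riemann sum for $\int H_z$. Since all these functions are nonnegative,

$$\Big\|\sum_ip_i^0(z)E_i-H_z\Big\|_{L^1}=o(1),\qquad\|p^0(z)\|_1\le C.\tag{18}$$

By (17) and Lemma 6.2(a),

$$\sum_ip_i^0(z)\,D\zeta_i(z)a=\big(\ell_{g^{-1}q}O_{g^{-1}q}\,g_*^{-1}a\big)(s)+o(1)|a|=DU(z)a+o(1)|a|.$$

We now remove the error. By Lemma 6.3(a), the convex hull of the covectors $D\zeta_i(z)$ contains the ball of radius $c_2$ about zero. So the missing covector is a nonnegative combination of them with total weight $o(1)$. Subtracting a tiny multiple of $\sum_iD\zeta_i(z)$ beforehand makes all the weights positive.

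Because these covectors span the cotangent space, such a choice extends continuously to nearby $z$. A partition of unity then gives a continuous $p:Z\to\mathbb R^N$ with

$$p\gg0,\qquad\|p-p^0\|_1=o(1),\qquad p\cdot D\zeta=DU.\tag{19}$$

Whitney's extension theorem [15] says that continuous values and gradients prescribed on a compact set extend to a $\mathcal C^1$ function, provided the first-order Taylor remainder is uniformly of smaller order than the distance. Here this condition follows from (19), since $\zeta$ is a $\mathcal C^1$ embedding. We obtain $\mu_0$ near $\zeta(Z)$ with

$$\mu_0(\zeta(z))=U(z),\qquad\nabla\mu_0(\zeta(z))=p(z).$$

Next we prescribe the characteristic. Choose $u_-<\min U$ and $u_+>\max U$ in $\operatorname{int}\mathcal U$. Let $\psi:\mathbb R\to(u_-,u_+)$ be an increasing diffeomorphism with $\psi(0)=u_0$ and $s\psi'(s)\to0$ as $|s|\to\infty$. Put $\theta(y)=\psi(A(y-y_0))$.

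Since $k$ is nondecreasing and $k'(u_0)>0$, the ratio $(k(u)-y_0)/(u-u_0)$ has a positive lower bound. So for large $A$:

- $\theta(y)>\max U$ for $y\ge y_0+\delta$, and $\theta(y)<\min U$ for $y\le y_0-\delta$;
- $(\theta\circ k)'(u_0)>1$, and $\theta(k(u))-u$ has the sign of $u-u_0$ on $[\frac{u_-+u_0}2,\frac{u_0+u_+}2]$;
- $(\theta\circ k)'<1$ outside that interval.

As $\theta\circ k$ maps $\mathcal U$ into its interior, it has exactly three fixed points, with the slopes required in Theorem 1.

By Lemma 6.3(c), the diagonal $\Delta=\{(y,\dots,y):y\in\mathcal Y\}$ is disjoint from $\zeta(Z)$. Near $\Delta$ define $\mu_0(\zeta)=\theta(\frac1N\sum_i\zeta_i)$.

On $\zeta(Z)\cup\Delta$, distinct ordered points have strictly ordered values of $\mu_0$. This is clear within $\Delta$, and there are no such pairs within $\zeta(Z)$. If $\zeta(z)\le(y,\dots,y)$, then $y>y_0+\delta$, so $\theta(y)>U(z)$. The opposite order is symmetric.

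Lemma A.1 now gives $\mu:\mathbb R^N\to\operatorname{int}\mathcal U$ with $\nabla\mu\gg0$, equal to $\mu_0$ near $\zeta(Z)\cup\Delta$. This defines the chain $\Pi$, and its characteristic is $\theta$. Since $\mu(\zeta(z))=U(z)$, the manifold

$$\mathcal S=\{(x(z),\zeta(z)):z\in Z\}$$

is invariant for the loop, and its flow is $\mathcal C^1$ conjugate to the flow on $Z$.

### 6.5 Stability

Use the norm $\max(|\delta x|,\|\delta\zeta\|_\infty)$. We show that every solution of the variational equation along $\mathcal S$ with initial norm one is, after time $12T$, within $o(1)$ of a tangent vector to $\mathcal S$.

Write the orbit as $z\cdot t$ with $z=(0,q)$, and let the initial time be $t_0\in(-T,0]$. Put $q_j=g^jq$. The filter equations give

$$\delta\zeta_i(t)=\int_0^{t-t_0}E_i(r)\,\delta y(t-r)\,dr+\rho_i(t),\qquad|\rho_i(t)|\le\int_{t-t_0}^\infty E_i.\tag{20}$$

Thus $|\rho_i|\le1$, and $\rho_i=o(1)$ once $t-t_0\ge4T$. Since $\delta u=p\cdot\delta\zeta$, equations (18) and (19) give

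$$\delta u(t)=\int_0^{t-t_0}H_{z\cdot t}(r)\,\delta y(t-r)\,dr+o(1)\sup_{[t_0,t]}|\delta y|+O(\|\rho(t)\|_\infty).\tag{21}$$

By (2), $|\delta x(t)|+|\delta y(t)|\le C(1+\sup_{[t_0,t]}|\delta u|)$. The integral in (21) involves only delays greater than $T/2$. Absorbing the $o(1)$ term and proceeding through at most 26 intervals of length $T/2$, we find that all variations are bounded on $[t_0,12T]$, independently of $T$ and $N$.

Let $v_j(t)=\delta u(jT+t)$ and $w_j(t)=\delta y(jT+t)$ on $[0,T]$, extended by zero. By (21),

$$v_j=\ell_{q_{j-1}}w_{j-1}+o(1),\qquad4\le j\le11.\tag{22}$$

In particular, $v_j=o(1)$ on $[L,T]$. By (2), $\delta x(jT)=o(1)$ for $5\le j\le11$, and therefore

$$w_j=K_{B_{q_j}}v_j+o(1)\ \text{ on }J,\qquad5\le j\le11.\tag{23}$$

Lemma 6.2(b) now gives $v_6=I_{q_6}a+o(1)$ with $|a|\le C$. Iterating (22), (23) and Lemma 6.2(a) gives

$$v_j=I_{q_j}\,g_*^{\,j-6}a+o(1),\qquad6\le j\le11.$$

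The leading terms are exactly the input variations of the solution tangent to $\mathcal S$ determined by $a$ at time $6T$. That solution is also bounded on $[6T,12T]$ independently of $T,N$. This follows from the series estimate in Section 6.3 and the bound $\int E_i(r)G^{r/T}dr\le(1-3\ln G/N)^{-N}$.

Subtract the two solutions. The input difference is $o(1)$ on $[6T,12T]$. By (2), the differences in $\delta x$ and $\delta y$ are $o(1)$ on $[7T,12T]$. By (20), restarted at $7T$, the difference in $\delta\zeta$ is $o(1)$ on $[11T,12T]$. This interval contains $t_0+12T$, which proves the assertion.

Fix $T$ and $N$ so that the error is at most $1/2$. For a point near $\mathcal S$, expand the time-$12T$ map to first order at a nearest point of $\mathcal S$. Both this map and the compact manifold $\mathcal S$ are $\mathcal C^1$. Hence, in a sufficiently small neighborhood, the map multiplies the distance to $\mathcal S$ by at most $2/3$. So $\mathcal S$ is asymptotically stable, and Theorem 1 is proved. ∎

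## A Increasing Extensions

**Lemma A.1** Let $S\subset\mathbb R^N$ be compact. Let $\mu_0$ be $\mathcal C^1$ near $S$, with $\mu_0(S)\subset\operatorname{int}\mathcal U$ and $\nabla\mu_0\gg0$ on $S$. Assume that $\mu_0(\zeta)<\mu_0(\zeta')$ for distinct points $\zeta\le\zeta'$ of $S$. Then there is a $\mathcal C^1$ function $\mu:\mathbb R^N\to\operatorname{int}\mathcal U$ with $\nabla\mu\gg0$ everywhere and $\mu=\mu_0$ near $S$.

*Proof.* Let $S_r$ be the closed $r$-neighborhood of $S$. For small $r$, $\mu_0$ is nondecreasing on $S_r$. Otherwise, violating pairs would converge to an ordered pair in $S$. By hypothesis its two points coincide, which contradicts positivity of the gradient near that point. Take $r$ so small that also $\nabla\mu_0\gg0$ on $S_r$ and $\mu_0(S_r)\subset\operatorname{int}\mathcal U$.

The function

$$\nu(\zeta)=\max\Big(\{\mu_0(\zeta'):\zeta'\in S_r,\ \zeta'\le\zeta\}\cup\{\min_{S_r}\mu_0\}\Big)$$

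is bounded, upper semicontinuous and nondecreasing, and it equals $\mu_0$ on $S_r$. Mollify it at scale $\eta$ with a nonnegative kernel, and add $\eta\sum_i\arctan\zeta_i$. The resulting smooth function $\nu_\eta$ has positive partial derivatives. As $\eta\to0$, it converges to $\mu_0$ in $\mathcal C^1$ on compact subsets of $\operatorname{int}S_r$.

Let $\vartheta$ be a smooth cutoff supported in $\operatorname{int}S_r$ and equal to one near $S$. Put

$$\mu=\nu_\eta+\vartheta(\mu_0-\nu_\eta).$$

On the support of $\vartheta$ this function is $\mathcal C^1$ close to $\mu_0$, and elsewhere it equals $\nu_\eta$. For small $\eta$ it therefore has positive partial derivatives and takes its values in $\operatorname{int}\mathcal U$. ∎
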